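# Rational torsion of Drinfeld modular Jacobians: a short proof at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papikian and Wei proved that the rational torsion of the Drinfeld modular Jacobian $J_0(\mathfrak{pq})$ is cuspidal away from an explicit set of primes. We give a short proof of a stronger statement: at every level $n$, if $P$ is a rational torsion point of $J_0(n)$ of order prime to $q$, then $(q-1)P$ is the class of a rational cuspidal divisor. We also reprove their descriptions of the cuspidal group and the Shimura subgroup.

## 1. Introduction

Let $A=\mathbb F_q[T]$ and $F=\mathbb F_q(T)$, of characteristic $p$. Put $|a|=q^{\deg a}$ and
$$\kappa=(q-1)(q^2-1).$$
Levels $n$, their divisors $d$, and primes $\mathfrak p,\mathfrak q$ are monic polynomials. Let $X=X_0(n)$ be the Drinfeld modular curve over $F$ and $J=J_0(n)$ its Jacobian. We consider three subgroups of $J$:

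- $\mathcal T(n)$, the torsion subgroup of $J(F)$;
- $\mathcal C(n)$, the group of classes of Galois-stable cuspidal divisors of degree $0$;
- $\mathcal S(n)=\ker(J_0(n)\to J_1(n))$, the Shimura subgroup.

For square-free $n$, the cusps are the classes $[d]$ of $1/d$ for $d\mid n$, with $[n]=[\infty]$. They are all rational, so $\mathcal C(n)$ is then the whole cuspidal divisor group.

The main theorem of Papikian and Wei [PW15, Theorem 1.1] has three parts. The principal part, proved in their §7.1, is
$$\mathcal T(\mathfrak{pq})_\ell=\mathcal C(\mathfrak{pq})_\ell\quad\text{for primes }\ell\nmid q(q-1)\gcd(|\mathfrak p|+1,|\mathfrak q|+1).$$
The other two parts describe $\mathcal C(\mathfrak{pq})$ and $\mathcal S(n)$. We prove all three, the principal part in a stronger form.

**Theorem A.** *Let $n$ be arbitrary. If $P\in\mathcal T(n)$ has order prime to $p$, then $(q-1)P\in\mathcal C(n)$. In particular, $\mathcal T(n)_\ell=\mathcal C(n)_\ell$ for every prime $\ell\nmid q(q-1)$.*

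**Theorem B.** *Let $\mathfrak p\ne\mathfrak q$ be primes, $\alpha=|\mathfrak p|$ and $\beta=|\mathfrak q|$. Let $M_1,M_2,M_3$ be the prime-to-$p$ parts of the numerators of*
$$\nu_1=\frac{(\alpha-1)(\beta+1)}{q^2-1},\qquad \nu_2=\frac{(\alpha+1)(\beta-1)}{q^2-1},\qquad \nu_3=\frac{2(\alpha-1)(\beta-1)}{\kappa}.$$
*There is an embedding $\mathcal C(\mathfrak{pq})\hookrightarrow\prod_i\mathbb Z/M_i$ given on generators by*
$$[\infty]-[\mathfrak q]\mapsto(1,0,1),\qquad[\infty]-[\mathfrak p]\mapsto(0,1,1),\qquad[\infty]-[1]\mapsto(1,1,0).$$
*Thus $\mathcal C(\mathfrak{pq})\cong\prod_i\mathbb Z/M_i$, except that if all $M_i$ are even, one of least $2$-adic valuation must be halved. The first two generators have orders $(\alpha-1)(\beta^2-1)/\kappa$ and $(\alpha^2-1)(\beta-1)/\kappa$.*

**Theorem C.** *Let $n=\mathfrak p_1\cdots\mathfrak p_s\neq1$ be square-free. Then $\mathcal S(n)$ is of $\mu$-type (its Cartier dual is constant), and it is killed by $T_\mathfrak p-|\mathfrak p|-1$ for all $\mathfrak p\nmid n$. As an abelian group it is*

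- *$\prod_i\mathbb Z/\frac{|\mathfrak p_i|-1}{q-1}$, if some $\deg\mathfrak p_i$ is odd;*
- *$\prod_i\mathbb Z/\frac{|\mathfrak p_i|-1}{q^2-1}$, if all the degrees are even and $q$ is even;*
- *$\prod_i\mathbb Z/\frac{2(|\mathfrak p_i|-1)}{q^2-1}$ modulo the diagonal $\mathbb Z/2$, otherwise.*

### Previous results

Pál [Pa] proved $\mathcal T(n)=\mathcal C(n)$ for prime $n$, and the proof in [PW15] relies on his prime-level theory. For $\ell\nmid q(q-1)$, the equality of $\ell$-parts was later proved by Papikian and Wei [PW17] for square-free $n$, and by Ho [Ho24] for prime powers.

The proof in [PW17] is the simplest earlier one that I know. It has four stages:

1. Embed the torsion in the component group at $\infty$, and identify that group using the uniformization of $J$.
2. Decompose under the Atkin–Lehner involutions, following Ohta [Oh], and bound each eigenspace of Eisenstein cochains.
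3. Treat the primes $\ell\mid q+1$ by a separate analysis, which the authors call the most technical part of their paper.
4. Prove a matching lower bound for the cuspidal group.

### What is new

Our proof of Theorem A (§§2–4) replaces these stages with one elementary statement, Proposition 5: every Eisenstein measure with values in $\mathbb Z_{(p)}/\mathbb Z$ comes from the discriminant functions $\Delta(dz)$. Because the coefficient group is divisible, all primes $\ell\ne p$ are treated at once.

The proof uses no component groups, no uniformization of $J$, no Atkin–Lehner involutions and no information about the size of $\mathcal C(n)$. Its inputs are the three standard facts of §2, all of which [PW15] also uses. To my knowledge, Theorem A is new for general $n$.

Theorems B and C are the remaining statements of [PW15, Theorem 1.1]. Our proof of B avoids the integral models and component groups at $\mathfrak p$ and $\mathfrak q$ used there. Our proof of C avoids the uniformizations of $J_0(n)$ and $J_1(n)$.

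We do not prove $\mathcal T(n)_\ell=\mathcal C(n)_\ell$ for $\ell\mid q(q-1)$. Nor do we treat the separate, conditional result on Jacquet–Langlands isogenies [PW15, Theorem 1.2].

### Credit for ideas

Attaching an Eisenstein cochain at $\infty$ to a torsion point is Pál's idea. Our measures of nonzero mass are the pseudo-harmonic cochains of [PW17], where a form of Lemma 3 appears. The sieve in Lemma 4 goes back to Atkin and Lehner [AL].

Over $\mathbb Q$, Ribet and Wake [RW] showed that one need not compute the cuspidal group. Najman, Nie, Wei, Zhu and Zou [N+] recently proved the generalized Ogg conjecture over $\mathbb Q$ by factoring a function as a modular unit times an $m$-th power, using the unbounded denominators theorem. Our §4 has the same shape, with van der Put's theorem supplying the root.

## 2. Preliminaries

Let $K=\mathbb F_q((1/T))$, with ring of integers $\mathcal O$ and maximal ideal $B$, so that $K=A\oplus B$. Let $\Omega$ be the Drinfeld half-plane, viewed as a rigid space over $K$. All functions on $\Omega$ are defined over $K$. The symbol $\doteq$ means equality up to a factor in $K^\times$.

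Put $\Gamma=\Gamma_0(n)\subset \mathrm{GL}_2(A)$ and $j(\gamma,z)=\gamma_{21}z+\gamma_{22}$. A function $G$ has *weight $k$ and character $\chi$* if $G(\gamma z)=\chi(\gamma)j(\gamma,z)^kG(z)$ for all $\gamma\in\Gamma$.

A *measure* is a finitely additive function $\mu$ from the compact open subsets of $\mathbb P^1(K)$ to an abelian group. Its *mass* is $\mu(\mathbb P^1(K))$. The group $\mathrm{GL}_2(K)$ acts by $(\mu|g)(U)=\mu(gU)$. We write $\delta_x$ for the Dirac measure at $x$.

For $w\in\mathbb P^1(\overline K)$, put $L_w(z)=z-w$ if $|w|\le1$, and $L_w(z)=1-z/w$ otherwise.

We use the following standard facts.

**(F1) The curve** ([Dr], [G97, §§1, 3], [G01, §6]). Over $K$, the complement of the cusps in $X$ is $\Gamma\backslash\Omega$. The cusp $[\infty]$ is $F$-rational. Let $\Delta(z)$ be the leading coefficient of $\phi_T$, where $\phi$ is the Drinfeld module with lattice $Az+A$. It is a unit on $\Omega$, of weight $q^2-1$ and trivial character for $\mathrm{GL}_2(A)$. Put $\Delta_d(z)=\Delta(dz)$. For $d\mid n$, the quotient $\Delta_d/\Delta$ is a rational function on $X$ with Galois-stable cuspidal divisor.

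**(F2) Eichler–Shimura** ([Dr]). For $\mathfrak p\nmid n$, let $T_\mathfrak p$ be the correspondence
$$z\mapsto[\mathfrak pz]+\sum_{b\bmod\mathfrak p}[(z+b)/\mathfrak p].$$
Then $J$ has good reduction at $\mathfrak p$, and $\mathrm{Frob}^2-T_\mathfrak p\mathrm{Frob}+|\mathfrak p|=0$ on the reduction. Reduction is injective on prime-to-$p$ torsion. Hence $T_\mathfrak pP=(|\mathfrak p|+1)P$ for every $P\in\mathcal T(n)$ of order prime to $p$.

**(F3) Van der Put** ([vdP, Theorem 2.1]). There is a $\mathrm{GL}_2(K)$-equivariant isomorphism $r$ from $\mathcal O(\Omega)^\times/K^\times$ onto the group of $\mathbb Z$-valued measures of mass $0$, with $r(z-x)=\delta_x-\delta_\infty$ for $x\in K$. Its inverse is $\mu\mapsto\lim\prod_UL_{x_U}^{\mu(U)}$, taken over finer and finer partitions of $\mathbb P^1(K)$ with $x_U\in U$. In particular, the inverse is defined over $K$.

**Lemma 1.** *Fix $m\ge1$. Every nonzero meromorphic function $f$ on $\Omega$ whose divisor is divisible by $m$ can be written $f=u\theta^m$ with $u$ a unit. The rule*
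$$\rho(f)=\tfrac1m\,r(u)\bmod\mathbb Z$$
*defines a $\mathrm{GL}_2(K)$-equivariant homomorphism to the $\mathbb Q/\mathbb Z$-valued measures of mass $0$. If $\rho(f)=0$, then $f\doteq G^m$ for a meromorphic function $G$.*

*Proof.* Write $\operatorname{div}f=m\sum n_w[w]$. For each $w$, choose a nearest point $x(w)\in\mathbb P^1(K)$ in the chordal metric, making the same choice for conjugate points.

The points at distance at least $\varepsilon$ from $\mathbb P^1(K)$ form an affinoid $\Omega_\varepsilon$, which contains only finitely many of the $w$. Hence $\operatorname{dist}(w,x(w))\to0$. On $\Omega_\varepsilon$ we have
$$|L_w/L_{x(w)}-1|\le\operatorname{dist}(w,x(w))/\varepsilon$$
for almost all $w$. So $\theta=\prod_w(L_w/L_{x(w)})^{n_w}$ converges, and $u=f/\theta^m$ is a unit.

This $u$ is unique up to $m$-th powers of units. The remaining assertions follow from (F3). ∎

We also need a unit due to Gekeler [G97, §3]. Let $e_\Lambda$ denote the exponential function of a lattice $\Lambda$.

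**Lemma 2.** *For $\mathfrak p\mid n$, put*
$$g_\mathfrak p(z)=\prod_{b\text{ monic},\ \deg b<\deg\mathfrak p}e_{Az+A}(b/\mathfrak p).$$
*This unit has weight $\frac{1-|\mathfrak p|}{q-1}$ and character $\chi_\mathfrak p(\gamma)=\mathrm N_{(A/\mathfrak p)/\mathbb F_q}(\gamma_{22})$. Moreover $g_\mathfrak p^{\kappa}\doteq\Delta_\mathfrak p/\Delta^{|\mathfrak p|}$.*

*Proof.* Put $\Lambda=Az+A$. Replacing $z$ by $\gamma z$ turns $e_\Lambda(b/\mathfrak p)$ into $j(\gamma,z)^{-1}e_\Lambda(\gamma_{22}b/\mathfrak p)$. The $b$ represent $(A/\mathfrak p)^\times/\mathbb F_q^\times$, and $e_\Lambda$ is $\mathbb F_q$-linear. As in Gauss's lemma, the product therefore acquires the constant $\gamma_{22}^{(|\mathfrak p|-1)/(q-1)}\bmod\mathfrak p$, which is the norm.

The isogeny attached to $\Lambda\subset Az+\mathfrak p^{-1}A$ is the polynomial
$$\iota(Y)=Y\prod_{0\ne b\bmod \mathfrak p}\bigl(1-Y/e_\Lambda(b/\mathfrak p)\bigr),$$
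with leading coefficient $\pm g_\mathfrak p^{1-q}$. Its target $\phi'$ has discriminant $\mathfrak p^{q^2-1}\Delta_\mathfrak p$. Comparing leading coefficients in $\iota\circ\phi_T=\phi'_T\circ\iota$ gives the last formula. ∎

## 3. Eisenstein measures

Let $R=\mathbb Z_{(p)}/\mathbb Z$, the prime-to-$p$ part of $\mathbb Q/\mathbb Z$. It is a divisible group. In this section, measures take values in $\mathbb Z$ or in $R$. Multiplication by $p$ is injective on both.

Let $\tau_y=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. We say that a measure $\mu$

- has *level $n$* if it is fixed by $\Gamma_0(n)$;
- is *flat* if it is fixed by $\tau_y$ for all $y\in K$;
- is *Eisenstein of level $n$* if it has level $n$ and $\mu|T_\mathfrak p=(|\mathfrak p|+1)\mu$ for all $\mathfrak p\nmid n$.

Here $\mu|T_\mathfrak p=\mu|\left(\begin{smallmatrix}\mathfrak p&0\\0&1\end{smallmatrix}\right)+\sum_{b\bmod\mathfrak p}\mu|\left(\begin{smallmatrix}1&b\\0&\mathfrak p\end{smallmatrix}\right)$.

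### Fourier coefficients

Let $\operatorname{res}x$ be the coefficient of $T^{-1}$ in $x\in K$. Let $\psi$ be the composite of $\operatorname{res}$ with a nontrivial character $\mathbb F_q\to\mathbb Z[\zeta_p]^\times$. The characters of the pro-$p$ group $K/A$ are $x\mapsto\psi(ax)$ for $a\in A$.

For a measure $\mu$ invariant under translation by $A$, extend scalars to $\mathbb Z[\zeta_p]$ and put
$$\hat\mu(a)=\int_{K/A}\psi(ax)\,d\mu(x)\qquad(a\in A).$$
Put $\hat\mu(a)=0$ for $a\notin A$. By Fourier inversion on finite $p$-groups, $\mu$ is determined by $\hat\mu$ and its mass.

Changes of variable give the $a$-th coefficients of the following measures:
$$\mu|\tau_y:\ \psi(-ay)\hat\mu(a),\qquad \mu|\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right):\ |d|\,\hat\mu(a/d),\qquad \mu|T_\mathfrak p:\ \hat\mu(\mathfrak pa)+|\mathfrak p|\,\hat\mu(a/\mathfrak p).\tag{1}$$
Since $1-\zeta_p$ divides $p$, the measure $\mu$ is flat exactly when $\hat\mu(a)=0$ for all $a\ne0$. The Eisenstein condition at $\mathfrak p$ is equivalent to
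$$\hat\mu(\mathfrak pa)=(|\mathfrak p|+1)\hat\mu(a)-|\mathfrak p|\,\hat\mu(a/\mathfrak p)\qquad(a\in A).\tag{2}$$

A measure of level $n$ is invariant under multiplication by $\mathbb F_q^\times$. Hence $\hat\mu(a)$ depends only on the ideal $(a)$, and
$$\hat\mu(a)=\mu\{x\in B:\operatorname{res}(ax)=0\}-\mu\{x\in B:\operatorname{res}(ax)=1\}.\tag{3}$$
In particular, its coefficients lie in the original group $\mathbb Z$ or $R$.

### Level one

**Lemma 3.** *A measure $\mu$ of level $1$ is determined by $h=\mu(B)$. Its mass is $(q+1)h$, and $\hat\mu(1)=(1-q^2)h$.*

*Proof.* A closed ball of radius $q^i$, with $i\ge-1$, is a disjoint union of $q^{i+1}$ translates of $B$ by elements of $A$. So it has measure $q^{i+1}h$. The inversion $z\mapsto1/z$ maps $B$ onto the complement of $\mathcal O$, so the mass is $(q+1)h$.

Any smaller ball can be translated by $A$ into $B$. Inversion then maps it either to a larger ball or to the complement of a ball of radius at least $1$. By induction on the radius, $h$ determines $\mu$.

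For $a=1$, inversion maps the two sets in (3) to $\mathbb P^1(K)\setminus T\mathcal O$ and $T+\mathcal O$. Thus $\hat\mu(1)=(q+1-q^2)h-qh$. ∎

Define $\mathbb Z$-valued measures
$$E=r(\Delta)-(q^2-1)\delta_\infty,\qquad E_d=E|\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)=r(\Delta_d)-(q^2-1)\delta_\infty .$$
Since $\Delta$ has weight $q^2-1$ and $r(j(\gamma,\cdot))=\delta_\infty|\gamma-\delta_\infty$, the measure $E$ has level $1$. Its mass is $1-q^2$, so Lemma 3 gives
$$E(B)=1-q,\qquad\hat E(1)=\kappa.\tag{4}$$

The $\mathbb Z$-valued measure $E|T_\mathfrak p-(|\mathfrak p|+1)E$ has level $1$ and mass $0$, so it vanishes by Lemma 3. Thus $E$ is Eisenstein. By (1) and (2), $E_d$ is Eisenstein of level $n$ whenever $d\mid n$.

### Arbitrary level

**Lemma 4.** *If $\mu$ has level $n$ and is not flat, then $\hat\mu(da)\ne0$ for some $d\mid n$ and some nonzero $a$ prime to $n$.*

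*Proof.* Let $\mathfrak p\mid n$. Write $n=\mathfrak p^eN$ with $\mathfrak p\nmid N$, put $b=\mathfrak p^{e+1}$, and set
$$\mu'=\sum_{x\in b^{-1}A/A}(\mu-\mu|\tau_x).$$
By (1), the $a$-th coefficient of $\mu'$ is $|b|\hat\mu(a)$ if $b\nmid a$, and $0$ otherwise.

*The measure $\mu'$ has level $nb^2$.* Let $\gamma=\left(\begin{smallmatrix}s&t\\c&v\end{smallmatrix}\right)\in\Gamma_0(nb^2)$. The congruence $sy\equiv vx \pmod A$ defines a permutation $x\mapsto y$ of $b^{-1}A/A$, and
$$\tau_x\gamma\tau_{-y}=\begin{pmatrix}s+cx&t+vx-sy-cxy\\c&v-cy\end{pmatrix}\in\Gamma_0(n).$$
So $\mu|\tau_x\gamma=\mu|\tau_y$, and $\mu'|\gamma=\mu'$.

*The measure $\mu'$ is not flat.* Otherwise $\hat\mu$ is supported on $bA$, so $\tau_{1/b}$ fixes $\mu$. Put $\omega=\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$. The first column of $\tau_{1/b}\,\omega$ is $\mathfrak p^{-1}\binom{\mathfrak p+N}{\mathfrak pn}$. Since $\mathfrak p+N$ and $\mathfrak pn$ are coprime, they form the first column of some $\gamma\in\Gamma_0(n)$ of determinant $1$. Hence $\mu$ is fixed by
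$$\gamma^{-1}\tau_{1/b}\,\omega=\begin{pmatrix}\mathfrak p^{-1}&*\\0&\mathfrak p\end{pmatrix}.$$
This matrix conjugates $\tau_y$ to $\tau_{y/\mathfrak p^2}$. So $\mu$ is invariant under translation by $A[1/\mathfrak p]$, which is dense in $K$. Each compact open set is preserved by all sufficiently small translations. Thus $\mu$ is flat, a contradiction.

Passing from $n$ to $nb^2$ does not change the exponents of the other primes. We may therefore repeat the construction once for each prime dividing $n$. The resulting measure is not flat, so it has a nonzero coefficient at some $a'\neq0$. Then $\hat\mu(a')\ne0$, and $\operatorname{ord}_\mathfrak p a'\le\operatorname{ord}_\mathfrak p n$ for every $\mathfrak p\mid n$. So $a'$ has the required form. ∎

**Proposition 5.** *Every $R$-valued Eisenstein measure $\mu$ of level $n$ equals $\sum_{d\mid n}c_dE_d$ for some $c_d\in R$.*

*Proof.* By (1) and (4), $\hat E_d(d')=0$ unless $d\mid d'$, and $\hat E_d(d)=|d|\kappa\ne0$. This system is triangular and $R$ is divisible. After subtracting a combination of the $E_d$, we may therefore assume that $\hat\mu(d)=0$ for all $d\mid n$.

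By (2), it follows that $\hat\mu(da)=0$ for all $d\mid n$ and all nonzero $a$ prime to $n$. By Lemma 4, $\mu$ is flat.

The translations and their conjugates by $\left(\begin{smallmatrix}1&0\\n&1\end{smallmatrix}\right)$ generate $\mathrm{SL}_2(K)$. So $\mu$ is fixed by $\mathrm{SL}_2(K)$ as well as by $\Gamma_0(n)$, and hence has level $1$. Choose $c\in R$ with $(1-q)c=\mu(B)$. Then $\mu=cE$ by Lemma 3 and (4). ∎

## 4. Proof of Theorem A

Let $\varphi(Y)=Y^2-tY+s\in\mathbb F_q[Y]$ with $s\neq0$. If $a\in A$ satisfies $\varphi(a)\equiv0\pmod n$, then
$$\begin{pmatrix}a&1\\-\varphi(a)&t-a\end{pmatrix}\in\Gamma\quad\text{has characteristic polynomial }\varphi.\tag{5}$$

Call $n$ *elliptic* if all its prime factors have even degree. In that case, let $\lambda$ generate $\mathbb F_{q^2}^\times$. Its minimal polynomial has a root $a$ modulo $n$, by Hensel's lemma. The resulting matrix $\gamma_0$ in (5) fixes $z_0=1/(\lambda-a)\in\Omega$, and $j(\gamma_0,z_0)=\lambda$.

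Now let $P\in J(F)$ satisfy $mP=0$ with $p\nmid m$. Since $X(F)\ne\emptyset$, we can represent $P$ by an $F$-rational divisor $D$. If $n$ is elliptic, choose $D$ to avoid the image of $z_0$. Write $mD=\operatorname{div}f$ with $f\in F(X)$, and view $f$ as a function on $\Omega$.

**Step 1. The measure $\rho(f)$ is Eisenstein.** It is $R$-valued, and it has level $n$ because $f$ is $\Gamma$-invariant. Let $\mathfrak p\nmid n$. By (F2), $T_\mathfrak pD-(|\mathfrak p|+1)D=\operatorname{div}h$ for some $h\in F(X)$. Comparing divisors on $X$ gives
$$f(\mathfrak pz)\prod_{b\bmod\mathfrak p}f\Big(\frac{z+b}{\mathfrak p}\Big)\doteq f(z)^{|\mathfrak p|+1}h(z)^m .$$
Applying $\rho$ gives $\rho(f)|T_\mathfrak p=(|\mathfrak p|+1)\rho(f)$.

**Step 2. Extracting a root.** By Proposition 5, $\rho(f)=\sum_{d\mid n} c_dE_d$. Replacing $(m,f)$ by $(mm',f^{m'})$ does not change $\rho(f)$. So we may assume that $c_d=x_d/m \bmod \mathbb Z$ with $x_d\in\mathbb Z$. Since $\rho(f)$ has mass $0$, the number
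$$k=\frac{q^2-1}{m}\sum_d x_d$$
is an integer. Hence $\rho(\prod\Delta_d^{x_d})=\sum c_dE_d+k\delta_\infty=\rho(f)$ modulo $\mathbb Z$. By Lemma 1,
$$f\doteq G^m\prod_{d\mid n}\Delta_d^{x_d}\tag{6}$$
for a meromorphic function $G$ on $\Omega$.

For $\gamma\in\Gamma$, equation (6) shows that $\chi(\gamma)=j(\gamma,z)^kG(\gamma z)/G(z)$ has $m$-th power $1$. By (F3), $\mathcal O(\Omega)^\times/K^\times$ is torsion-free. So $\chi(\gamma)$ is a root of unity in $K$, that is, an element of $\mathbb F_q^\times$. Thus $G^{q-1}$ has weight $-(q-1)k$ and trivial character.

**Step 3. Correcting the weight.** We construct a unit $V$ of weight $(q-1)k$ and trivial character such that $V^{q^2-1}$ is, up to a constant, a monomial in the $\Delta_d^{\pm1}$.

- If some $\mathfrak p\mid n$ has odd degree, then $\gcd(q^2-1,|\mathfrak p|-1)=q-1$. By Lemma 2, a product of powers of $\Delta$ and $g_\mathfrak p^{q-1}$ will do.
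- If $n$ is elliptic, then $G(z_0)\ne0,\infty$ by (6) and the choice of $D$. Evaluating at $z_0$ gives $\lambda^k=\chi(\gamma_0)\in\mathbb F_q^\times$. So $q+1$ divides $k$, and we take $V=\Delta^{k/(q+1)}$.

The function $H=G^{q-1}V$ is $\Gamma$-invariant. Put $N=m(q^2-1)$. By (6), $H^N\doteq f^\kappa U$, where $U$ is a monomial of weight $0$ in the $\Delta_d^{\pm1}$. Since $H^N$ is meromorphic at the cusps, so is $H$. Therefore $H$ is a rational function on $X_K$, and
$$\operatorname{div}H=(q-1)D+\tfrac1N\operatorname{div}U .$$
This equation shows that $\frac1N\operatorname{div}U$ has integer coefficients. By (F1), it is cuspidal and Galois-stable. Hence $(q-1)P\in\mathcal C(n)$.

Finally, if $\ell\nmid q(q-1)$, then $\mathcal T(n)_\ell=(q-1)\mathcal T(n)_\ell\subset\mathcal C(n)\subset J(F)$. So $\mathcal T(n)_\ell=\mathcal C(n)_\ell$. ∎

## 5. Proof of Theorem B

Let $n=\mathfrak{pq}$. Let $W=\{w_d:d\mid n\}$ be the Klein four-group, with $w_1=1$. Identify cuspidal divisors with elements of $\mathbb Z[W]$ by $[n/d]\leftrightarrow w_d$.

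We use one more standard fact [G97, (3.10), (3.11)]. The order of $\Delta_d$ at the cusp $[d']$ is the product of $|\mathfrak l|$ over the primes $\mathfrak l\mid n$ that divide both or neither of $d$ and $d'$. Equivalently,
$$\operatorname{div}\Delta_d=w_d\,\sigma,\qquad\sigma=(1+\alpha w_\mathfrak p)(1+\beta w_\mathfrak q)\in\mathbb Z_{(p)}[W]^\times.$$

Put $y_1=1-w_\mathfrak p$ and $y_2=1-w_\mathfrak q$. Then $y_1,y_2,y_1y_2$ is a basis of the cuspidal divisors of degree $0$. For such a divisor $D$, write
$$x=\kappa\sigma^{-1}D=\sum_d x_dw_d .$$
Thus $x_d\in\mathbb Z_{(p)}$, $\sum x_d=0$, and $\kappa D=\sum x_d\operatorname{div}\Delta_d$.

The next lemma is a criterion of Ligozat type. Ho [Ho26] obtains it using the description of $\mathcal C(\mathfrak{pq})$ in [PW15], and reports that G.-T. Chen's thesis treats all square-free levels. We prove it directly.

**Lemma 6.** *The divisor $D$ is principal if and only if $x$ lies in the lattice $\mathcal L$ with basis $(q-1)y_1,\ (q-1)y_2,\ y_1y_2$.*

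*Proof.* Suppose $D=\operatorname{div}h$. Then $r(h)=\kappa^{-1}\sum x_dE_d$ is $\mathbb Z$-valued. By (2) and (4), $\hat E(a)\in\kappa\mathbb Z$ for all $a\ne0$. So the $d$-th coefficient of $r(h)$ is $|d|x_d$ plus an integer combination of the $x_{d'}$ with $d'$ a proper divisor of $d$. Since $x_d\in\mathbb Z_{(p)}$, induction gives $x_d\in\mathbb Z$. In both directions we may therefore assume $x\in\mathbb Z[W]$.

Put $g_1=1$ and $g_{\mathfrak{pq}}(z)=g_\mathfrak q(\mathfrak pz)\,g_\mathfrak p(z)^\beta$. By Lemma 2, $g_{\mathfrak{pq}}$ has character $\chi_\mathfrak p\chi_\mathfrak q$, and $g_d^\kappa\doteq\Delta_d/\Delta^{|d|}$ for all $d\mid n$. The number $e=\kappa^{-1}\sum|d|x_d$ is the coefficient of $[\infty]$ in $D$, so it is an integer. The unit
$$\Psi=\Delta^e\prod_dg_d^{x_d}$$
has weight $0$ and satisfies $\Psi^\kappa\doteq\prod\Delta_d^{x_d}$. Hence $D$ is principal exactly when $\Psi$ is $\Gamma$-invariant.

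The character of $\Psi$ is $\chi_\mathfrak p^{x_\mathfrak p+x_{\mathfrak{pq}}}\chi_\mathfrak q^{x_\mathfrak q+x_{\mathfrak{pq}}}$, and $(\chi_\mathfrak p,\chi_\mathfrak q)$ maps $\Gamma$ onto $\mathbb F_q^\times\times\mathbb F_q^\times$. So the character is trivial exactly when $q-1$ divides both exponents. This says $x\in\mathcal L$. ∎

The elements
$$\epsilon_1=2y_1-y_1y_2,\qquad\epsilon_2=2y_2-y_1y_2,\qquad\epsilon_3=y_1y_2$$
are eigenvectors of $\sigma$, with eigenvalues $(1-\alpha)(1+\beta)$, $(1+\alpha)(1-\beta)$ and $(1-\alpha)(1-\beta)$. Write $D=\frac12\sum k_i\epsilon_i$. The three generators in Theorem B have the vectors $(k_1,k_2,k_3)$ displayed there. In the basis of $\mathcal L$, the coordinates of $x$ are
$$-\frac{k_1}{\nu_1},\qquad-\frac{k_2}{\nu_2},\qquad\frac{q-1}2\Big(\frac{k_1}{\nu_1}+\frac{k_2}{\nu_2}\Big)+\frac{k_3}{\nu_3}.$$
These lie in $\mathbb Z_{(p)}$, so they are integers exactly when they lie in $\mathbb Z[1/p]$. Also $\frac{q-1}2\in\mathbb Z[1/p]$. So $D$ is principal exactly when every $k_i/\nu_i$ lies in $\mathbb Z[1/p]$, that is, when $M_i\mid k_i$ for all $i$. This gives the embedding.

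The image consists of the classes of the vectors with even coordinate sum, so it contains the odd part of $\prod\mathbb Z/M_i$. For the $2$-part, renumber so that $M_3$ has the least $2$-adic valuation. Then $(1,0,1),(0,1,1),(0,0,1)$ give a basis of the $2$-part of the product, with the same orders as the standard basis. The image is generated by the first two and twice the third. This gives the stated structure.

For $D=y_1=[\infty]-[\mathfrak q]$ we find
$$x=\frac{\kappa}{(\alpha-1)(\beta^2-1)}\big((1-\beta)y_1+\beta y_1y_2\big).$$
The vector in parentheses is primitive in $\mathcal L$. So $D$ has order $(\alpha-1)(\beta^2-1)/\kappa$. The order of $[\infty]-[\mathfrak p]$ follows by symmetry. ∎

*Comparison with [PW15, §6].* The subgroup called $\mathcal C'$ there is generated by the $\epsilon_i$. It is the direct sum of cyclic groups of orders $M_i/\gcd(2,M_i)$, and these are the numbers $N_{(-,+)},N_{(+,-)},N_{(-,-)}$ of that paper. If $q$ is even or both degrees are odd, then all $M_i$ are odd and $\mathcal C=\mathcal C'$. Otherwise at least two of the $M_i$ are even, and passing from $\mathcal C'$ to $\mathcal C$ doubles the orders of the two largest cyclic factors of the $2$-part.

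## 6. Proof of Theorem C

We use the method of Ling and Oesterlé [LO]. The final calculation in $(A/n)^\times$ follows [PW15].

The covering $\pi:X_1(n)\to X$ is Galois over $F$. Its group is $\mathcal G=(A/n)^\times/\mathbb F_q^\times$, a quotient of $\Gamma$ via $\gamma\mapsto\gamma_{11}$. The order of $\mathcal G$ is prime to $p$ and kills $\mathcal S(n)$, so $\mathcal S(n)$ is étale.

Work over $\overline F$. If $\pi^*D=\operatorname{div}h$, then $\mathcal G$ acts on $h$ by a character, which is trivial exactly when $D$ is principal. Conversely, by Hilbert's Theorem 90, every character $\chi$ of $\mathcal G$ has an eigenfunction $h$.

Since $\pi$ is tame, the inertia group at a point $w$ acts faithfully on the cotangent line. So its order divides $\operatorname{ord}_wh$ exactly when $\chi$ is trivial on it. Thus $\operatorname{div}h$ is a pullback exactly when $\chi$ kills all inertia groups. We obtain a Galois-equivariant isomorphism
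$$\mathcal S(n)\cong\operatorname{Hom}\big((A/n)^\times/Q,\ \overline F^\times\big),$$
where $Q$ is generated by the entries $\gamma_{11}$ of those $\gamma\in\Gamma$ that fix a point of $\Omega\cup\mathbb P^1(F)$.

Hence $\mathcal S(n)$ is of $\mu$-type. Frobenius at $\mathfrak p\nmid n$ acts on it as $|\mathfrak p|$, so (F2) gives $T_\mathfrak p=|\mathfrak p|+1$ on it.

It remains to compute $Q$. If $\operatorname{tr}\gamma\in\mathbb F_q$, the eigenvalues of $\gamma$ lie in $\mathbb F_{q^2}$, and $\gamma$ fixes a point of $\Omega\cup\mathbb P^1(F)$. Otherwise the eigenvalues have distinct absolute values, so they lie in $K$. They do not lie in $F$, since they would then be units of $A$. In that case both fixed points lie in $K\setminus F$.

By (5), $Q$ is therefore generated by the roots in $A/n=\prod A/\mathfrak p_i$ of the monic quadratics over $\mathbb F_q$ with nonzero constant term. The roots of the split quadratics generate $\prod_i\mathbb F_q^\times$, since $(1,\dots,c,\dots,1)$ is a root of $(Y-1)(Y-c)$. If some $\deg\mathfrak p_i$ is odd, the irreducible quadratics have no roots, so $Q=\prod_i\mathbb F_q^\times$.

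If all the degrees are even, the additional roots are the tuples with entries in $\{\lambda,\lambda^q\}$, for $\lambda\in\mathbb F_{q^2}\setminus\mathbb F_q$. They generate the diagonal $\mathbb F_{q^2}^\times$ together with the $(q-1)$-th powers in each factor $\mathbb F_{q^2}^\times$. Since $\mathbb F_q^\times$ consists of the $(q+1)$-th powers,
$$Q=\operatorname{diag}(\mathbb F_{q^2}^\times)\cdot\prod_i\{\lambda^2:\lambda\in\mathbb F_{q^2}^\times\}.$$
Each $(A/\mathfrak p_i)^\times$ is cyclic, so the three formulas follow. ∎
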